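\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Qb{\overline{\mathbb Q}}
\def\Qab{\mathbb Q^{\rm ab}}
\def\Gm{\mathbb G_m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Stab}{Stab}
\title{On Ih's conjecture for torsion points\\ in a cyclotomic tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D\subset\Gm^n$ be an irreducible hypersurface over $\Qb$ which is not a
torsion coset. Ih's conjecture predicts that the torsion points which are
$S$-integral with respect to $D$ are not Zariski dense. Baker, Ih and Rumely
proved this for $n=1$, and Dimitrov and Habegger for a class of hypersurfaces
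that meet the compact torus in a small set. We prove the conjecture for the
torsion points of $p$-power order when $D$ has the same reduction above $p$
as a union of torsion cosets. We also prove a variant in which the order may
involve finitely many primes. There is no archimedean hypothesis.
\end{abstract}

\section{Introduction}

Let $P\in\Qb[x_1^{\pm1},\dots,x_n^{\pm1}]$ be irreducible and let
$D\subset\Gm^n$ be its zero locus. Let $S$ be a finite set of prime numbers.
An \emph{$S$-unit} is an algebraic number of absolute value $1$ at every
finite place not lying above $S$. A \emph{torsion coset} is a translate of a
subtorus by a torsion point. \emph{Ih's conjecture} for tori
(cf.\ \cite{BIR,GI,DH}) asserts that, unless $D$ is a torsion coset, the
torsion points $\zeta$ such that $P(\zeta)$ is an $S$-unit are not Zariski
dense in $\Gm^n$.

For $n=1$ this is a theorem of Baker, Ih and Rumely \cite{BIR}, which relies
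on linear forms in logarithms. For $n\geqslant2$ the closest earlier work is
that of Dimitrov and Habegger \cite{DH}. They treat a class of
\emph{atoral} hypersurfaces (cf.\ \cite{LSV}), for which the points of $D$ on
the compact torus $(S^1)^n$ are not Zariski dense in $D$. Both proofs go
through the product formula. To run that argument for a general $D$ one needs
a lower bound $|P(\zeta)|\geqslant\exp(-o(\varphi(N)))$ at points of order
$N$. No such bound is known, even for sums of a fixed number of roots of
unity; see \cite{Ch} and \cite[Sec.~7]{Vo}.

In this text we prove cases of the conjecture in which $D$ need not be
atoral. We do not prove the whole conjecture. The order of $\zeta$ is only
allowed to have prime factors in a fixed finite set, and $P$ must satisfy a
congruence at one prime. We also obtain no lower bound for $|P(\zeta)|$.

The idea of the proof is to replace the product formula by a descent. After
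dividing $P(\zeta)$ by a cyclotomic unit, and taking a norm down a bounded
number of steps in the tower, the congruence gives an $S$-unit which is a
$q$-th power at all places above $q$, for a suitable prime power $q$. Its
$q$-th root then generates an essentially unramified extension, as in Kummer's
lemma on units. By the theorems of Ferrero, Washington and Friedman, the whole
tower has only finitely many such extensions. The points $\zeta$ therefore
lift to cyclotomic points on one of finitely many covers of $\Gm^n$ ramified
along $D$. A theorem of Dvornicich and Zannier shows that such points cannot
be dense.

We now state the results. A \emph{binomial product} is a Laurent polynomial
$$
\Phi=\prod_i(x^{a_i}-\epsilon_i),
$$
where $a_i\in\Z^n\setminus\{0\}$ and the $\epsilon_i$ are roots of unity. The
empty product $\Phi=1$ is allowed. Given a non-archimedean absolute value, we
write $\|\cdot\|$ for the largest absolute value of a coefficient.

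Let $\ell$ be a prime and let $0<\rho\leqslant1$. We say that $P$ is
\emph{$(\ell,\rho)$-close to $\Phi$} if, for every extension to $\Qb$ of the
usual $\ell$-adic absolute value, there is a monomial $M=cx^\lambda$, with
$c\in\Qb^\times$ and $\lambda\in\Z^n$, such that
$$
\|P/M-\Phi\|<\rho .
$$
The monomial may depend on the absolute value.

If $m\geqslant1$ and $\Sigma$ is a finite set of primes, we write
$\mu_{m\Sigma^\infty}$ for the union of the groups $\mu_{mN}$, where $N$ runs
through the positive integers whose prime factors lie in $\Sigma$.

\begin{theor}\label{main}
Suppose that $D$ is not a torsion coset and that one of the following holds:
\begin{description}
\item[\ (a)] $\Sigma=\{p\}$, and $P$ is $(p,1)$-close to a binomial product;
\item[\ (b)] for some prime $\ell\notin\Sigma$, the polynomial $P$ is
$(\ell,\ell^{-\ell/(\ell-1)})$-close to a binomial product.
\end{description}
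Then, for every $m$ and every $S$, the set
$$
Z:=\{\zeta\in(\mu_{m\Sigma^\infty})^n\ |\ P(\zeta)\text{ is an $S$-unit}\}
$$
is contained in a finite union of torsion cosets different from $\Gm^n$.
\end{theor}

In dimension two the exceptional cosets can be described.

\begin{prop}\label{dimtwo}
Under the hypotheses of Theorem \ref{main}, suppose that $n=2$. Then all but
finitely many points of $Z$ lie on finitely many one-dimensional torsion
cosets, each of which meets $D$ only in torsion points.
\end{prop}

\emph{The case of integer coefficients.} Hypothesis (a) holds if $P$ is
congruent modulo $p$ to a non-zero monomial times a product, possibly empty,
of cyclotomic polynomials evaluated at monomials $x^a$. Hypothesis (b) holds
if there is such a congruence modulo $\ell^2$, or modulo $8$ when $\ell=2$,
in which the monomial has a coefficient prime to $\ell$. For instance, (a)
holds for every irreducible $P$ of the form $1+pG$ with
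$G\in\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$.

Section 2 collects the results that we quote and draws two consequences from
them. Theorem \ref{main} and Proposition \ref{dimtwo} are proved in
Section 3. In Section 4 we work out the example of the curve
$x+x^{-1}+y+y^{-1}=3$, which meets $(S^1)^2$ in a real curve.

\section{Preliminaries}

\subsection{Class groups in cyclotomic towers, after B.~Ferrero,
L.~Washington and E.~Friedman}

Let $\Sigma$ be a finite set of primes and let $\ell$ be a prime such that
either $\Sigma=\{\ell\}$ or $\ell\notin\Sigma$. Let $m$ be divisible by $4$,
by $\ell$ and by all the primes in $\Sigma$. Put
$$
F:=\Q(\mu_{m\Sigma^\infty}).
$$
This is the cyclotomic $\prod_{p\in\Sigma}\Z_p$-extension of $\Q(\mu_m)$. Its
\emph{layers} are the fields $\Q(\mu_{mN})$, where the prime factors of $N$
lie in $\Sigma$.

The decomposition group of any prime number is open in $\Gal(F|\Q)$. Thus $F$
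has only finitely many places above each prime. If $w$ is such a place, we
write $F_w$ for the union of the completions of the layers at $w$.

\begin{theor}[Ferrero--Washington; Washington; Friedman]\label{FW}
The dimension of $\Cl(K)/\ell\Cl(K)$ over $\mathbb F_\ell$ is bounded as $K$
runs through the layers of $F$.
\end{theor}

For $\Sigma=\{\ell\}$ this is the vanishing of the Iwasawa $\mu$-invariant;
see \cite{FW} and \cite[Prop.~13.23]{Wa2}. For $\ell\notin\Sigma$ even the
$\ell$-part of the class number is bounded; see \cite{Wa1} when $\Sigma$ has
one element and \cite{Fr} in general.

\begin{lemma}\label{selmer}
Let $q$ be a power of $\ell$ with $\mu_q\subset F$. Let $U$ be a set of
$S$-units of $F$. Suppose that $U$ has finite image in
$F_w^\times/F_w^{\times q}$ for every place $w$ above $\ell$. Then $U$ has
finite image in $F^\times/F^{\times q}$.
\end{lemma}

\begin{proof}
We may assume that $\ell\in S$. If $w$ is a finite place not above $\ell$,
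then $F_w^\times/F_w^{\times q}$ is a direct limit of groups of order at most
$q^2$, and so it is finite. Hence $U$ has finite image in
$\prod_{w|S}F_w^\times/F_w^{\times q}$. It is therefore enough to show that
the $S$-units which are $q$-th powers in $F_w$ for all $w|S$ have finite
image in $F^\times/F^{\times q}$.

Let $u_1,\dots,u_h$ be such $S$-units. There are finitely many places $w|S$.
We can thus choose a layer $K$, containing $\mu_q$ and the $u_i$, such that
each $u_i$ is a $q$-th power in every completion of $K$ above $S$. The
extension
$$
K':=K(u_1^{1/q},\dots,u_h^{1/q})
$$
of $K$ is abelian of exponent dividing $q$. It splits completely above $S$
and is unramified at the other finite places. Moreover $K$ is totally
imaginary. Class field theory gives
$$
[K':K]\leqslant\#\big(\Cl(K)/q\Cl(K)\big),
$$
and the right side is bounded independently of $K$ by Theorem \ref{FW}. By
Kummer theory, $[K':K]$ is the order of the subgroup of
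$K^\times/K^{\times q}$ generated by the $u_i$. The subgroup that they
generate in $F^\times/F^{\times q}$ therefore has order bounded independently
of $u_1,\dots,u_h$.
\end{proof}

\subsection{Cyclotomic points on covers of a torus, after R.~Dvornicich and
U.~Zannier}

Let $k$ be a number field and let $k^c:=k\cdot\Qab$.

\begin{theor}[Dvornicich--Zannier]\label{DZ}
Let $Y$ be a geometrically irreducible variety over $k^c$ and let
$\pi:Y\to\Gm^n$ be a dominant morphism of finite degree over $k^c$. Suppose
that the points of $Y(k^c)$ which lie above torsion points are Zariski dense
in $Y$. Then there is a birational map $\beta:\Gm^n\dashrightarrow Y$ such
that $\pi\circ\beta$ is an isogeny.
\end{theor}

For the proof, see \cite[Th.~1]{DZ}.

\begin{cor}\label{HIT}
Let $R\in\Qb(x_1,\dots,x_n)^\times$ and $q\geqslant2$. Suppose that
$\ord_E(R)$ is not divisible by $q$ for some prime divisor $E$ of $\Gm^n$.
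Then the torsion points $\zeta$ at which $R$ is regular and satisfies
$R(\zeta)\in(\Qab)^{\times q}$ are not Zariski dense.
\end{cor}

\begin{proof}
Suppose that they are dense. The equation $z^q=R(x)$ defines a finite \'etale
cover of the open set where $R$ is regular and non-zero. Each of our points
lifts to a $\Qab$-point of this cover, and the lifts are dense in one of its
geometrically irreducible components $Y$. This component is defined over some
number field $k$. By Theorem \ref{DZ}, the function field of $Y$ is
unramified along $E$. If $v$ is a valuation of that field extending $\ord_E$,
then $v$ takes integer values and $\ord_E(R)=q\,v(z)$. This is a
contradiction.
\end{proof}

\subsection{Torsion points of tori, after M.~Laurent and M.~Baker, S.~Ih and
R.~Rumely}

\begin{theor}[Laurent]\label{La}
The Zariski closure of a set of torsion points of $\Gm^n$ is a finite union
of torsion cosets.
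\end{theor}

\begin{theor}[Baker--Ih--Rumely]\label{BIR}
Let $\alpha$ be an $S$-unit which is not a root of unity. Then
$\theta-\alpha$ is an $S$-unit for only finitely many roots of unity
$\theta$.
\end{theor}

For the proofs, see \cite{La} and \cite{BIR}. Theorem \ref{BIR} is not used
in the proof of Theorem \ref{main}.

\section{Proof of \ref{main} and \ref{dimtwo}}

We begin with Theorem \ref{main}. In case (a) we put $\ell:=p$ and $\rho:=1$.
In case (b) we put $\rho:=\ell^{-\ell/(\ell-1)}$. In both cases $P$ is
$(\ell,\rho)$-close to some $\Phi=\prod_i(x^{a_i}-\epsilon_i)$. By Theorem
\ref{La} it is enough to show that $Z$ is not Zariski dense. We suppose that
it is dense. We are free to enlarge $S$, to replace $m$ by a multiple, and to
replace $Z$ by a dense subset.

\emph{Step 1. Reduction to a finite stabilizer.}
Let $\Lambda\subseteq\Z^n$ be the saturation of the lattice generated by the
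differences of the exponents of $P$, and let $n'$ be its rank. The
coefficients of $\Phi$ at the vertices of its Newton polytope are roots of
unity. The inequality $\|P/M-\Phi\|<1$ thus shows that these vertices are
exponents of $P/M$. The Newton polytope of $\Phi$ is the sum of the segments
$[0,a_i]$, so all the $a_i$ lie in $\Lambda$.

Extend a basis of $\Lambda$ to a basis of $\Z^n$ and multiply $P$ by a
suitable $x^\lambda$. Then $P$, $\Phi$ and the monomials $M$ involve only
$x_1,\dots,x_{n'}$. The projection of $Z$ to $\Gm^{n'}$ is dense, so we may
assume that $n'=n$. The group
$$
\Stab(D):=\{g\in\Gm^n(\Qb)\ |\ gD=D\}
$$
is then finite, because its elements satisfy $g^{\lambda-\lambda'}=1$ for all
exponents $\lambda,\lambda'$ of $P$.

\emph{Step 2. Descent to a cyclotomic field.}
After enlarging $S$, we may scale $P$ so that one of its coefficients is $1$.
Let $P_1=P,P_2,\dots,P_t$ be the distinct conjugates of $P$ under
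$\Gal(\Qb|\Qab)$. They have the same exponents and a common coefficient $1$,
so they define distinct hypersurfaces. Put
$$
Q:=P_1\cdots P_t,\qquad\Psi:=\Phi^t,\qquad f:=Q/\Psi .
$$
For $\zeta\in Z$ the numbers $P_j(\zeta)$ are conjugates of $P(\zeta)$. Hence
$Q(\zeta)$ is an $S$-unit.

We choose $m$ divisible by $4$, by $\ell$ and by the primes in $\Sigma$, such
that the $\epsilon_i$ lie in $\mu_m$ and $Q$ has coefficients in $\Q(\mu_m)$.
We add the prime factors of $m$ to $S$. Let $F=\Q(\mu_{m\Sigma^\infty})$, as
in Section 2.1.

Let $w$ be a place of $F$ above $\ell$ and extend $|\cdot|_w$ to $\Qb$. We
apply the hypothesis to the absolute values $|\sigma(\cdot)|_w$ with
$\sigma\in\Gal(\Qb|\Qab)$. As $\sigma$ fixes $\Phi$, we obtain monomials
$M_j$ with $\|P_j/M_j-\Phi\|_w<\rho$. Since $\|\Phi\|_w=1$, their product
$M=cx^\lambda$ satisfies
$$
\delta:=\|Q/M-\Psi\|_w<\rho .
$$
Let $\epsilon x^\kappa$ be the term of $\Psi$ at a vertex of its Newton
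polytope, and let $b$ be the coefficient of $x^{\lambda+\kappa}$ in $Q$. Then
$|b/(c\epsilon)-1|_w\leqslant\delta$. We may therefore replace $c$ by
$b/\epsilon$ without increasing $\delta$.

There are finitely many places $w$ above $\ell$. We have thus found a number
$r$ with $0<r<\rho$, and monomials $M_w=c_wx^{\lambda_w}$ with
$c_w\in\Q(\mu_m)^\times$, such that
\begin{equation}\label{close}
\|Q/M_w-\Psi\|_w\leqslant r\qquad\text{for all }w|\ell .
\end{equation}

\emph{Step 3. The values of $f$.}
Let $B$ be a large integer. We remove from $Z$ the points $\zeta$ for which
one of the roots of unity $\theta=\zeta^{a_i}/\epsilon_i$ has order at most
$B$. These points lie in a proper closed subset, so $Z$ remains dense. Now
$\Psi(\zeta)$ is an $S$-unit for every $\zeta\in Z$, and hence so is
$f(\zeta)$.

Let $w|\ell$. We have $|1-\theta|_w=1$ unless the order of $\theta$ is a
power $\ell^j$, in which case $|1-\theta|_w=\ell^{-1/\varphi(\ell^j)}$. In
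case (b) the latter cannot happen once $B\geqslant m$, so
$|\Psi(\zeta)|_w=1$. In case (a) we have $|\Psi(\zeta)|_w\geqslant\sqrt r$
if $B$ is large enough. By \eqref{close}, for all $\zeta\in Z$ and $w|\ell$
we can write
\begin{equation}\label{value}
f(\zeta)=c_w\,\zeta^{\lambda_w}(1+y),\qquad
|y|_w\leqslant
\begin{cases}\sqrt r&\text{in case (a),}\\ r&\text{in case (b),}\end{cases}
\end{equation}
where $y\in\Q(\mu_m,\zeta)$ depends on $\zeta$ and $w$.

In the next two steps we construct a power $q$ of $\ell$ with
$\mu_q\subset F$, and a rational function $R$ over $F$, with the following
properties (after passing to a dense subset of $Z$):
\begin{description}
\item[\ (1)] $R(\zeta)$ is an $S$-unit for all $\zeta\in Z$;
\item[\ (2)] the set $R(Z)$ has finite image in $F_w^\times/F_w^{\times q}$
for all $w|\ell$;
\item[\ (3)] $0<\ord_D(R)<q$.
\end{description}

\emph{Step 4. Construction of $R$ in case (b).}
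We take $q=\ell$ and $R=f$. Property (1) was shown in Step 3. Property (3)
holds because $D$ is a simple component of $\{Q=0\}$, while all components of
$\{\Psi=0\}$ are torsion cosets.

In \eqref{value} we have $|y|_w<\ell^{-\ell/(\ell-1)}$, so the binomial
series for $(1+y)^{1/\ell}$ converges. Hence
$f(\zeta)\in c_w\cdot\mu_{m\Sigma^\infty}\cdot F_w^{\times\ell}$. The
quotient of $\mu_{m\Sigma^\infty}$ by its $\ell$-th powers is finite, which
gives (2).

\emph{Step 5. Construction of $R$ in case (a).}
Write $m=m_0p^{\nu_0}$ with $p\nmid m_0$; recall that $\nu_0\geqslant1$.
Choose $q=p^e$ with
$$
q>t\cdot\#\Stab(D).
$$
As $\sqrt r<1$, there is an integer $s\geqslant0$ such that
$|(1+y)^{p^s}-1|\leqslant p^{-2}$ for all $y\in\Qb_p$ with
$|y|\leqslant\sqrt r$. Put $k:=s+e$.

For $\zeta\in Z$, let $p^\nu$ be the $p$-part of the order of $\zeta$. After
removing finitely many points we have $\nu\geqslant\nu_0+k$. The point
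$$
\eta:=\zeta^{m_0p^{\nu-k}}
$$
has order exactly $p^k$. There are finitely many points of that order, so we
may assume that $\eta$ is the same for all $\zeta\in Z$. We define
$$
R(x):=\prod_{j=0}^{p^k-1}f(\eta^jx).
$$

None of the hypersurfaces $\eta^jD$ is a torsion coset. Thus $\ord_D(R)$ is
the number of $j$ such that $\eta^jD$ is one of the $t$ components of
$\{Q=0\}$. This number is at least $1$, because of $j=0$. It is at most
$t\cdot\#\Stab(D)$, because the points $\eta^j$ are distinct. This proves
(3).

Let $\zeta\in Z$ and put
$$
L:=\Q(\mu_{m_0p^\nu}),\qquad L':=\Q(\mu_{m_0p^{\nu-k}})\supseteq\Q(\mu_m).
$$
The extension $L|L'$ has degree $p^k$ and is totally ramified above $p$. Its
automorphisms raise the elements of $\mu_{m_0p^\nu}$ to the powers
$1+jm_0p^{\nu-k}$, for $0\leqslant j<p^k$. They fix the coefficients of $f$
and send $\zeta$ to the points $\eta^j\zeta$. Therefore
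$$
R(\zeta)={\rm N}_{L|L'}(f(\zeta)),
$$
and (1) follows.

To prove (2), we show that $R(\zeta)$ is a $q$-th power in $F_w$ for every
$w|p$. Every root of unity in $F$ is a $q$-th power in $F$, since
$\mu_{p^\infty}\subset F$. The norm of $c_w$ is $c_w^{p^k}$, which is also a
$q$-th power. In view of \eqref{value}, it remains to deal with
$$
u:={\rm N}_{L|L'}(1+y)={\rm N}_{L_w|L'_w}(1+y).
$$

Let $\mathcal O$ and $\mathcal O'$ be the rings of integers of $L_w$ and
$L'_w$. For $\xi\in\mu_{m_0p^\nu}$ we have
$$
\Tr_{L_w|L'_w}(\xi)=\xi\sum_{j=0}^{p^k-1}\xi^{jm_0p^{\nu-k}}\in\{0,\,p^k\xi\}.
$$
These roots of unity generate $\mathcal O$ as a $\Z_p$-module. Hence
$\Tr_{L_w|L'_w}(\mathcal O)\subseteq p^k\mathcal O'$. By the choice of $s$,
the $p$-adic logarithm $\log(1+y)$ lies in $p^{2-s}\mathcal O$. We deduce
that
$$
\log u=\Tr_{L_w|L'_w}(\log(1+y))\in p^{2-s+k}\mathcal O'=p^2q\,\mathcal O'.
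$$
The series $z:=\exp(q^{-1}\log u)$ therefore converges in $L'_w$. The
principal unit $u/z^q$ has logarithm $0$, so it is a root of unity of
$p$-power order. It follows that $u\in F_w^{\times q}$, which proves (2).

\emph{Step 6. Conclusion.}
By (1), (2) and Lemma \ref{selmer}, the set $R(Z)$ has finite image in
$F^\times/F^{\times q}$. There is thus an element $\gamma\in F^\times$ such
that
$$
\gamma R(\zeta)\in F^{\times q}\subseteq(\Qab)^{\times q}
$$
for all $\zeta$ in a Zariski dense subset of $Z$. By (3), this contradicts
Corollary \ref{HIT} applied to $\gamma R$.

\emph{Theorem \ref{main} is proved.}

We turn to Proposition \ref{dimtwo}. By Theorem \ref{main}, the set $Z$ is
covered by finitely many points and finitely many one-dimensional torsion
cosets. Let $T$ be one of these cosets, and suppose that $T\cap D$ contains a
point of infinite order. We must show that $Z\cap T$ is finite.

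Choose an isomorphism $\phi:\Gm\to T$ of the form
$\phi(\tau)=(\xi_1\tau^{b_1},\xi_2\tau^{b_2})$, where $\xi_1,\xi_2$ are roots
of unity. It identifies roots of unity with the torsion points of $T$. Since
$T\neq D$, we can write
$$
P(\phi(\tau))=c\,\tau^{d}\prod_i(\tau-\alpha_i),\qquad
c,\alpha_i\in\Qb^\times,
$$
where $\alpha_1$, say, is not a root of unity. Enlarge $S$ so that $c$ and
the $\alpha_i$ are $S$-units. If $\phi(\theta)\in Z$, then the numbers
$\theta-\alpha_i$ are integral outside $S$ and their product is an $S$-unit.
Hence $\theta-\alpha_1$ is an $S$-unit. Theorem \ref{BIR} leaves only
finitely many possibilities for $\theta$.

\emph{Proposition \ref{dimtwo} is proved.}

\section{The curve $x+x^{-1}+y+y^{-1}=3$}

For $\kappa\in\Q^\times$ let
$$
P_\kappa:=\kappa-x-x^{-1}-y-y^{-1}.
$$
This polynomial is irreducible over $\Qb$. Indeed, its Newton polygon splits
only as a sum of two segments of directions $(1,1)$ and $(1,-1)$, and a
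product of two such binomials has no term at the centre of the polygon. Its
zero locus is not a coset. If $|\kappa|<4$, the zero locus meets $(S^1)^2$ in
a real curve, so it is not atoral and the results of \cite{DH} do not apply.

We have the identity
$$
-xP_\kappa=(xy+1)(xy^{-1}+1)-\kappa x .
$$
Hypothesis (a) of Theorem \ref{main} therefore holds whenever
$\ord_p(\kappa)\neq0$: take $\Phi=(xy+1)(xy^{-1}+1)$ if $\ord_p(\kappa)>0$,
and $\Phi=1$ if $\ord_p(\kappa)<0$. In the same way, (b) holds whenever
$|\ord_\ell(\kappa)|>\ell/(\ell-1)$ for some prime $\ell\notin\Sigma$.

For $\kappa=p=3$ we determine the exceptional cosets.

\begin{cor}
Let $S$ be a finite set of primes. There are only finitely many pairs of
roots of unity $\zeta_1,\zeta_2\neq1$ of $3$-power order such that
$$
3-\zeta_1-\zeta_1^{-1}-\zeta_2-\zeta_2^{-1}
$$
is an $S$-unit.
\end{cor}

\begin{proof}
Let $D=\{P_3=0\}$ and let $\omega$ be a primitive sixth root of unity. If
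$(x,y)\in D$ is a torsion point, then all the conjugates of the algebraic
integer $\alpha=x+x^{-1}-1=2-y-y^{-1}$ lie in $[0,1]$. The conjugates of
$\alpha(1-\alpha)$ then lie in $[0,1/4]$, so $\alpha\in\{0,1\}$. The torsion
points of $D$ are thus $(1,\omega^{\pm1})$ and $(\omega^{\pm1},1)$.

Let $T=\{x^ay^b=\epsilon\}$, with $a,b$ coprime and
$\epsilon\in\mu_{3^\infty}$, be a coset which meets $D$ only in torsion
points. By Proposition \ref{dimtwo} it is enough to show that $T$ is
$\{x=1\}$ or $\{y=1\}$.

Parametrize $T$ by $(\xi_1\tau^b,\xi_2\tau^{-a})$, with
$\xi_1,\xi_2\in\mu_{3^\infty}$. The restriction of $P_3$ to $T$ has
$2\max(|a|,|b|)$ zeros, counted with multiplicity. When $|a|=|b|=1$, this
uses the fact that a sum of two elements of $\mu_{3^\infty}$ is never zero.
In particular $T$ meets $D$. By symmetry we may assume that $T$ contains one
of the points $(1,\omega^{\pm1})$. Then $b$ is even and $a$ is odd, so $T$
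contains neither of the points $(\omega^{\pm1},1)$.

At $(1,\omega^{\pm1})$ we have $x\,\partial P_3/\partial x=0$ and
$y\,\partial P_3/\partial y\neq0$. As $a\neq0$, the curves $T$ and $D$ are
transversal there. Hence $2\max(|a|,|b|)\leqslant2$. This forces $b=0$ and
$T=\{x=1\}$.
\end{proof}

The two cosets have to be excluded. Indeed
$P_3(1,y)=-y^{-1}(y-\omega)(y-\omega^{-1})$, and this is a $\{2,3\}$-unit for
every $y\in\mu_{3^\infty}$.

\end{document}
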